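\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\thmr}{\widetilde{\mathit{HMR}}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Lf}{\mathcal L_f}
\newcommand{\dd}{\mathbf d}
\begin{document}
\title{A global gauge for multi-framed real monopole Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Li's theorem that framed real monopole Floer homology is a functor on marked real cobordisms. One linear condition fixes the gauge globally, so that the required gluing reduces to the inverse function theorem. The paper also deduces Li's criterion for a relative mod two grading from a quaternionic structure on spinors.
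\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Real Seiberg--Witten theory studies the monopoles fixed by an anti-linear lift of an involution. It originates with Tian and Wang~\cite{TW}, and its Floer homology is due to Li~\cite{Li22} and to Konno--Miyazawa--Taniguchi~\cite{KMT}. In~\cite{Li26}, Li introduced a framed version $\thmr$, in which gauge transformations are trivial on a set of basepoints. This paper gives shorter proofs of the two main theorems of that work. Write $\mathbf F=\mathbf Z/2$.

\begin{theorem}[Li]\label{thm:functor}
Framed real monopole Floer homology is a functor
\[\thmr_*\colon\textsc{rcob}_*\to\textsc{vect}_{\mathbf F}\]
from marked real cobordisms to finite-dimensional $\mathbf F$-vector spaces.
\end{theorem}

\begin{theorem}[Li]\label{thm:grading}
Let $(Y,\tau,\mathbf p)$ be a marked real $3$-manifold with fixed set $C$. Assume that the cover $Y\to Y/\tau$ is determined by an orientable Seifert surface for $C$, and that $\mathbf p$ meets every component of $C$. Then $\thmr(Y,\tau,\mathbf p)$ has a relative mod two grading.
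\end{theorem}

The proof of Theorem~\ref{thm:functor} in~\cite{Li26} adapts the machinery of Kronheimer and Mrowka~\cite{KM}: Hilbert manifolds of solutions on manifolds with boundary, their fibre products, exponential decay, and stratified compactifications. None of these is used here. An anti-invariant function has mean zero, so the Laplacian on such functions is invertible, with a bound independent of the length of any neck. The linear condition $d^*a=0$ therefore fixes the gauge on the whole of a manifold with cylindrical ends. This has three consequences.
\begin{itemize}[leftmargin=*]
\item Solutions can be compared in a uniform norm, which is exactly the norm that the compactness argument controls. No decay rate is needed.
\item Every gluing problem has an invertible linearization. One application of the contraction principle gives $\partial^2=0$, the chain maps, the chain homotopies and the composition law.
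\item Transversality on a cobordism can be achieved by inhomogeneous terms.
\end{itemize}
The groups and maps obtained are those of~\cite{Li26}, for all admissible perturbations and with no connectedness assumption.

\subsection{Relations with other work}
The global Coulomb slice on a $3$-manifold was used in Floer theory by Manolescu~\cite{Man}, and in the real setting in~\cite{KMT,Xiao}. The Poincar\'e inequality for anti-invariant functions appears in~\cite{Li26}, where it produces local slices. Chain convergence, splicing and weighted spaces of perturbations are classical; see Floer~\cite{Floer}, Donaldson~\cite{Don} and Fr{\o}yshov~\cite{Fro}. The cylinder functions below, their estimates, and the proof of transversality for trajectories are modelled on~\cite[\S11, \S15]{KM}. What is offered here is the shorter route through these ideas.

Li proves Theorem~\ref{thm:grading} by a Stiefel--Whitney class computation on a quotient surface. Here it follows from the classical fact that a quaternionic elliptic operator has even index. Li and Manolescu~\cite{LM} have since lifted the grading to an absolute one, using Arf invariants.

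No theorem of Floer theory is assumed. Besides linear elliptic theory and the Sard--Smale theorem, the inputs are three results stated in \S\ref{sec:inputs}.

\subsection{Organization}
Sections~\ref{sec:marked} and~\ref{sec:config} set up the configuration spaces and perturbations. Section~\ref{sec:analysis} contains the analysis. Theorem~\ref{thm:functor} is proved in Section~\ref{sec:functor}, and Theorem~\ref{thm:grading} in Section~\ref{sec:grading}.

\section{Marked real manifolds}\label{sec:marked}
A \emph{marked real manifold} $(M,\tau,\mathbf c)$ is an oriented $3$- or $4$-manifold with an orientation-preserving involution whose fixed set has codimension two. The marking $\mathbf c$ is a submanifold of codimension three in $M$, lies in the fixed set, and meets every component of $M$. Metrics are always $\tau$-invariant.

Over $\mathbf c$ there is a \emph{model} Clifford module with a real structure~\cite[\S3]{Li26}. The models are regarded here as part of the marking. On a cobordism they extend the models on the boundary, and under composition they are glued. The category $\textsc{rcob}_*$ has closed marked real $3$-manifolds as objects and diffeomorphism classes of marked real cobordisms as morphisms.

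A \emph{relative real spin$^c$ structure}, or simply a \emph{structure}, consists of a spinor bundle $(S,\rho)$, an anti-linear involutive isometry $R$ covering $\tau$ with $R\rho(\zeta)=\rho(\tau_*\zeta)R$, and an isomorphism of $(S,\rho,R)|_{\mathbf c}$ with the model. Its automorphism group is
\[\G=\{u\colon M\to S^1\mid \tau^*u=\bar u,\ u|_{\mathbf c}=1\}.\]
A \emph{configuration} is a structure with an $R$-invariant connection and spinor $(A,\Phi)$, and $\G$ acts by $(A-u^{-1}du,u\Phi)$. This action is free. An isomorphism between two configurations is therefore unique when it exists.

All forms below are imaginary and anti-invariant, and $\|\cdot\|$ is the $L^2$ norm. An anti-invariant function $\xi$ vanishes on the fixed set, so $e^\xi\in\G$. It has mean zero on each component, so on a compact $M$
\begin{equation}\label{eq:poincare}
\|\xi\|\le C\|d\xi\|.
\end{equation}
The linearized action is $\dd\xi=(-d\xi,\xi\Phi)$.

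\begin{lem}\label{lem:finite}
On a compact $M$, only finitely many structures carry a connection with $\|F_{A^t}\|\le C$.
\end{lem}
\begin{proof}
The bound leaves finitely many spin$^c$ structures. Two real structures on one of them differ by an invariant map $M\to S^1$, and they are isomorphic if that map is the square of an invariant map. Invariant maps modulo squares form a finite group. Finally, over each component of $\mathbf c$ there are at most two isomorphisms with the model.
\end{proof}

\section{Framed configuration spaces}\label{sec:config}
\subsection{The global slice}
Let $M$ be compact, and fix a structure and a connection $A_0$. Let $V$ be the vector space of configurations $(A_0+a,\Phi)$ with $a$ orthogonal to the exact forms.

\begin{lem}\label{lem:slice}
Each configuration is moved into $V$ by a unique $e^\xi$, where $\xi$ is linear in $a$ and has one more derivative. The subgroup $\Gamma\subset\G$ preserving $V$ acts faithfully on the harmonic part of $a$, as the translations by a full lattice. Thus the framed configuration space is $V/\Gamma$, and each orbit has a point in $V$ with
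\[\|a\|_{L^2_1}\le C(1+\|da\|),\]
where $C$ does not depend on the structure.
\end{lem}
\begin{proof}
Let $d\xi$ be the projection of $a$ to the exact forms; this determines $\xi$ by~\eqref{eq:poincare}. The group $\Gamma$ consists of the $u\in\G$ with $u^{-1}du$ harmonic, and this form determines $u$. Conversely, take a harmonic form with periods in $2\pi i\mathbf Z$. Integrating it from a marked point gives a map $u$ with $\tau^*u=\bar u$, and then $u^2\in\Gamma$. So the lattice is full, and the estimate follows from Hodge theory.
\end{proof}

\subsection{Perturbations}
Let $Y$ be a closed marked real $3$-manifold. For each structure choose $B_0$ with harmonic curvature, and write configurations as $(B_0+b,\Psi)$. Let $\mathcal L$ be the Chern--Simons--Dirac functional. A \emph{perturbation} is the $L^2$ gradient $\q$ of a $\G$-invariant function $f$, given for every structure and normalized by $f(B_0,0)=0$. Put $\Lf=\mathcal L+f$, and let $\hat\q$ be the map obtained by applying $\q$ slicewise on a compact cylinder $I\times Y$. The following is the class of perturbations in~\cite[\S4]{Li26}, which follows~\cite[Defn.~10.5.1]{KM}.

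\begin{defn}\label{defn:tame}
A perturbation is \emph{tame} if:
\begin{enumerate}[label=(T\arabic*)]
\item $\hat\q$ is smooth from $L^2_k$ to $L^2_k$ for $k\ge2$, and is continuous and bounded on bounded sets for $k=1$;
\item for $k\geq 2$ and $|j|\le k$, the derivative of $\hat\q$ extends to an operator on $L^2_j$, depending smoothly on the base point in $L^2_k$;
\item $\|\q(B,\Psi)\|\le m(1+\|\Psi\|)$, with $m$ independent of the structure;
\item $\q$ is $C^1$ from $L^2_1(Y)$ to $L^2(Y)$.
\end{enumerate}
\end{defn}
Integrating (T3), first in $b$ and then in $\Psi$, gives
\begin{equation}\label{eq:fbound}
|f(B_0+b,\Psi)|\le m(\|b\|+\|\Psi\|+\|\Psi\|^2).
\end{equation}

The slice supplies two kinds of examples. Each is defined on $V$ for one structure, extended by gauge symmetry, and set to zero for the other structures.

On $Y$, let $P=P_n$ be the projection of $V$ onto the span of the harmonic forms and the first $n$ eigenvectors of $*d$ and of $D_{B_0}$. For a smooth compactly supported $h$, the associated \emph{cylinder function} is
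\[f(x)=\sum_{u\in\Gamma}h(P(ux)).\]

On a compact marked $4$-manifold $K$, let $\chi$ be a bump function on the space of harmonic forms. Let $\eta$ be a smooth real section of $i\mathfrak{su}(S^+)\oplus S^-$ supported in the interior. The associated \emph{core term} is
\[\theta(\gamma)=\sum_{u\in\Gamma}\chi\big((u\gamma)_{\rm harm}\big)\,u^{-1}\eta.\]
In both sums the number of nonzero terms at any point is uniformly bounded.

\begin{lem}\label{lem:tame}
Gradients of cylinder functions are tame. Core terms are uniformly bounded in $L^2$, and satisfy {\rm(T1)}, and {\rm(T2)} for $j\ge0$. Given countably many $\p_i$ of one kind, there are weights $\epsilon_i>0$ such that the same holds for $\sum\lambda_i\epsilon_i\p_i$ whenever $\lambda\in\ell^1$, with bounds proportional to $\|\lambda\|_{\ell^1}$.
\end{lem}
\begin{proof}
A summand of $f$ is $h(\ell_1,\dots,\ell_N)$. Each $\ell_i$ is either affine in $b$ with smooth gradient, or has the form
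\[\ell=\re\int_Y\langle\Psi,e^{-\xi}\psi\rangle,\qquad \xi=\Delta^{-1}d^*b,\]
with $\psi$ smooth. In the second case
\[\grad\ell=\big(\pm d\Delta^{-1}(i\re\langle i\Psi,e^{-\xi}\psi\rangle),\ e^{-\xi}\psi\big).\]
This gives (T3). It also gives (T4), because $L^2_2(Y)$ is a Banach algebra acting on $L^2_1(Y)$.

On $I\times Y$, only finitely many summands are nonzero on an $L^2_1$-bounded set. Let $\mathcal A_j$ be the space of functions $\xi$ with $\xi,d_Y\xi\in L^2_j$. It contains $L^2_j(I)$, and $b\mapsto\xi$ is bounded from $L^2_j$ to $\mathcal A_j$. For $k\ge2$ and $0\le j\le k$, the products
\[\mathcal A_k\times L^2_j\to L^2_j,\qquad \mathcal A_j\times L^2_k\to L^2_j\]
are bounded. For $k\ge3$ this is Sobolev multiplication. For $k=2$ it follows from the Leibniz rule and the inclusions
\[\mathcal A_2\subset C^0,\qquad \mathcal A_0\subset L^2(I;L^6),\qquad L^2_1\subset C^0(I;L^3)\cap L^4.\]
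So $e^{-\xi}$ is a smooth function of $\xi$ with values in the multipliers of $L^2_j$. The chain rule now gives (T1) for $k\geq 2$ and (T2) for $j\ge0$. Negative $j$ follow by duality, since a Hessian is symmetric. The last two inclusions also show that bounded functions in $\mathcal A_1$, such as $e^{-\xi}$ and $\partial_ih(\ell)$, multiply $L^2_1$. With dominated convergence, this gives the case $k=1$.

For a core term the same argument applies more easily, as $\xi$ gains a full derivative on $K$. In both cases the smooth maps and each of their derivatives are bounded on bounded sets. There are countably many such bounds. Choose $\epsilon_i$ so that the first $i$ of them are at most $1$ for $\epsilon_i\p_i$.
\end{proof}

From now on, ``core term'' includes these weighted sums.

\section{The analysis of framed trajectories}\label{sec:analysis}
Let $X$ be either $\mathbf R\times Y$ or a marked cobordism $W$ with cylindrical ends attached. The equation on $X$ is
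\[\mathfrak F(\gamma)+\p(\gamma)=0,\qquad
\mathfrak F(A,\Phi)=\big(\tfrac12\rho(F^+_{A^t})-(\Phi\Phi^*)_0,\ D_A^+\Phi\big).\]
On $\mathbf R\times Y$ take $\p=\hat\q$. In temporal gauge the equation is then $\dot\gamma=-\grad\Lf$.

On a cobordism, \emph{data} consist of a metric and a term $\p$ which, outside a compact set, are the product metrics and the given $\hat\q_\pm$. The term $\p$ is a finite sum of core terms and of terms $\beta(t)\hat\q'$ on product regions, with $\q'$ tame. This includes the data used in~\cite[\S7]{Li26}. When the metric varies, spinor bundles are identified in the usual way, and a core term keeps the metric with which it was defined.

Cover $X$ by \emph{pieces}, with no triple overlaps. These are cylinders of a fixed length and, for a cobordism, a compact \emph{core}, outside which and near whose boundary the equation is the flow equation. A composite cobordism with a long neck has two cores, joined by cylinders.

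\subsection{Three standard results}\label{sec:inputs}
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \emph{The energy identity}~\cite[\S4.5]{KM}. On a compact $K$ with product collar and scalar curvature $s$,
\[\tfrac14\|F_{A^t}\|^2+\|\nabla_A\Phi\|^2+\tfrac14\int_K(|\Phi|^4+s|\Phi|^2)=\mathcal E_K+\|\mathfrak F(A,\Phi)\|^2,\]
where $\mathcal E_K=\frac14\int_KF_{A^t}\wedge F_{A^t}-\int_{\partial K}\langle\Phi,D_B\Phi\rangle$.
\item \emph{Unique continuation}~\cite{AN},~\cite[Lem.~7.1.3]{KM}. Let $L_0$ be a self-adjoint operator on a Hilbert space, and let $z$ be a $C^1$ path in its domain with $\|\dot z+L_0z\|\le C\|z\|$. If $z$ vanishes at one time, it vanishes identically.
\item \emph{The index theorem}~\cite{APS}. Suppose $A$ is constant on the ends of $X$. With small exponential weights, the complex index of $D_A^+$ is $-\frac1{32\pi^2}\int_XF_{A^t}\wedge F_{A^t}$ plus a term depending only on the metric and the limiting connections.
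\end{enumerate}

\subsection{Local compactness}
Define the \emph{energy} on a piece $K$ by
\[E_K=\mathcal E_K+2f(\text{incoming boundary})-2f(\text{outgoing boundary}).\]
It is additive. For a solution on a cylinder it is twice the drop in $\Lf$, namely $2\int\|\grad\Lf\|^2dt$. Write $E$ for the total energy on $X$.

\begin{lem}\label{lem:local}
For solutions on $K$, the energy $E_K$ is bounded below. A sequence of solutions with $E_K$ bounded has a subsequence which, up to isomorphism, converges smoothly in the interior. This remains true if the data vary in a compact family.
\end{lem}
\begin{proof}
For a solution, $\|\mathfrak F\|=\|\p\|\le C(1+\|\Phi\|)$. Apply Lemma~\ref{lem:slice} to a boundary collar and take traces. In a suitable gauge the boundary values satisfy
\[\|b\|\le C(1+\|F_{A^t}\|),\qquad \|\Psi\|^2\le C\|\Phi\|(\|\nabla_A\Phi\|+\|\Phi\|).\]
By~\eqref{eq:fbound}, the terms $f$ and $\|\p\|^2$ can be absorbed into the left side of (A). Hence
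\[\|F_{A^t}\|^2+\|\nabla_A\Phi\|^2+\|\Phi\|_{L^4}^4\le C(E_K+C).\]
If $E_K$ is bounded, Lemmas~\ref{lem:finite} and~\ref{lem:slice} allow us to fix the structure and to take $v=(a,\Phi)$ bounded in $L^2_1$, with $d^*a=0$. By (T1), $\p=(\p^0,\p^1)$ is bounded in $L^2_1$.

The Weitzenb\"ock formula reads
\[\nabla_A^*\nabla_A\Phi+\tfrac12|\Phi|^2\Phi=-\tfrac s4\Phi+\p^0\Phi-D_A^-\p^1,\]
and the right side is bounded in $L^2$. Pair it with $\chi^2|\Phi|\Phi$, where $\chi$ cuts off near $\partial K$. Since $\re\langle\nabla_A\Phi,\nabla_A(|\Phi|\Phi)\rangle\ge0$, the result is
\[\int\chi^2|\Phi|^5\le C(1+\|\nabla_A\Phi\|)\|\Phi\|_{L^4}^2\le C.\]

The elliptic bootstrap is now subcritical. Shortening the collars at each step, one obtains in turn bounds on $a$ in $L^{5/2}_1$, on $\Phi$ in $L^{20/7}_1$, on $v$ in $L^4_1$, and on $v$ in $L^2_2$. A subsequence therefore converges in $L^3_1$. Since $\p$ is continuous on each $L^2_j$, the equation improves this to convergence in $L^2_2$, then $L^3_2$, then $L^2_3$, and then every $L^2_k$.
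\end{proof}

Constant solutions have energy zero, so the critical set, taken over all structures, is compact. Until \S\ref{sec:trans}, assume that all critical points are nondegenerate. They are then finite in number. A \emph{solution} on $X$ will mean one that converges, up to isomorphism, to critical points on the ends. A solution on $\mathbf R\times Y$ is a \emph{trajectory}.

\subsection{Gauge fixing on manifolds with cylindrical ends}
Fix $k\ge3$. Write $\|v\|_k$ for the $L^2_k$ norm on $X$, and $|v|_k$ for the supremum of the $L^2_k$ norms on the pieces. A \emph{reference} is a smooth configuration $\gamma_0$ which differs on each end from a constant solution by an element of $L^2_k$. A configuration is \emph{$\epsilon$-close} to $\gamma_0$ if, on each piece separately, it is isomorphic to one within $\epsilon$ of $\gamma_0$ in $L^2_k$.

\begin{lem}\label{lem:gauge}
For small $\epsilon$, a configuration $\epsilon$-close to $\gamma_0$ is isomorphic to $\gamma_0+v$, where $v=(a,\phi)$ satisfies $d^*a=0$ and $|v|_k\le C\epsilon$. Distinct small $v$ with $d^*a=0$ give non-isomorphic configurations. The constants depend on bounds for $\gamma_0$ on the pieces, but not on the length of any neck.
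\end{lem}
\begin{proof}
On an overlap, the two local isomorphisms differ by some $u\in\G$ with $u^{-1}du=O(\epsilon)$. Its periods vanish, and $u=1$ at a marked point in each component. So $u=e^\xi$ with $\xi$ anti-invariant and $O(\epsilon)$ in $L^2_{k+1}$. Cutting off $\xi$ patches the isomorphisms together, and gives $|v|_k\le C\epsilon$.

It remains to solve $\Delta\xi=d^*a$. Summing~\eqref{eq:poincare} over the pieces shows that $\Delta$ is invertible on anti-invariant functions, with a uniform bound. It stays so after conjugation by the weight $e^{-\delta\sqrt{1+(t-t_0)^2}}$, for a fixed small $\delta$ and any $t_0$; here $t$ is the cylinder coordinate, extended over the cores. Taking the supremum over $t_0$ gives a unique bounded solution, with $|\xi|_{k+1}\le C|a|_k$.

By the first paragraph, an isomorphism between two small configurations in this gauge is $e^\xi$ with $\xi$ bounded. Then $\Delta\xi=0$, so $\xi=0$.
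\end{proof}

Define
\[\F(v)=\big((\mathfrak F+\p)(\gamma_0+v),\ -d^*a\big),\qquad \Q=D\F(0).\]
By (T1), applied on each piece, $\F\colon L^2_k\to L^2_{k-1}$ is smooth, and
\begin{equation}\label{eq:nonlinear}
\|\F(v)-\F(v')-\Q(v-v')\|_{k-1}\le o(1)\,\|v-v'\|_k\qquad\text{as }|v|_k+|v'|_k\to0.
\end{equation}
This holds piece by piece, and hence on $X$. It is uniform as long as the restrictions of $\gamma_0$ to the pieces stay in a compact set.

Suppose a reference $\gamma^1$ ends at the critical point where $\gamma^2$ begins. Their \emph{splice} $\gamma_T$ is formed by placing them a distance $T$ apart and cutting both off to that constant in the middle. To \emph{augment} $\Q$ is to add finitely many variables and equations, each acting on a compact part of $X$.

\begin{lem}\label{lem:linear}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item The operator $\Q$ is Fredholm.
\item If $\F(v)=0$ and $|v|_k$ is small, then $\|v\|_k\le C(|v|_k+\|\F(0)\|_{k-1})$.
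\item If augmentations of $\Q^1$ and $\Q^2$ are invertible, then so is the corresponding augmentation of the operator $\Q_T$ of the splice, for large $T$, with uniformly bounded inverse. In particular the index is additive.
\item The number $E+8\pi^2\ind\Q$ depends only on the manifold and the limiting critical points.
\end{enumerate}
\end{lem}
\begin{proof}
(a) At a constant solution, write $v=x+c\,dt$ with $x=(b,\psi)$. Then $\Q=\partial_t+L$, where
\[L(x,c)=(Hx+\dd c,\ -d^*b)\]
and $H$ is the Hessian of $\Lf$. By (T2), $L$ is a bounded perturbation of a self-adjoint elliptic operator.

Suppose $(L+i\lambda)(x,c)=0$ with $\lambda$ real. The symmetric operator $H$ kills the image of $\dd$ and is invertible on its orthogonal complement. Hence $x=\dd\xi$ and $c=-i\lambda\xi$. The second component becomes $(\Delta+\lambda^2)\xi=0$, so $\xi=0$. Thus $L$ has no imaginary spectrum, and the Fourier transform inverts $\partial_t+L$. Patching these inverses on the ends with a parametrix on the compact part proves (a).

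(b) Choose $R_0$ so that $\Q$ is close to $\partial_t+L$ beyond $R_0$ on an end. Let $\chi$ be a cut-off function equal to $1$ on $[R_0+1,R]$. Invertibility of $\partial_t+L$ and~\eqref{eq:nonlinear} give
\[\|\chi v\|_k\le C(|v|_k+\|\F(0)\|_{k-1})+\tfrac12\|\chi v\|_k.\]
The term $|v|_k$ accounts for the two places where $\chi$ is not constant, so $C$ is independent of $R$. Let $R\to\infty$.

(c) Choose functions with $\chi_1^2+\chi_2^2=1$ which vary only on the middle half of the neck, with derivatives $O(1/T)$. On the support of $\chi_i$, the operator $\Q_T$ differs from $\Q^i$ by $o(1)$. The perturbation acts slicewise on the neck, so $[\Q_T,\chi_i]=O(1/T)$. Hence $\sum\chi_i(\Q^i)^{-1}\chi_i$ is a left and right inverse up to $o(1)$. Any Fredholm operator $\Q^i$ has an invertible augmentation, which gives additivity.

(d) Take $\gamma_0$ constant on the ends. The proof of (c) shows that changing the limiting operators along a fixed path changes the index by a constant. So $\Q$ may be replaced by $(d^++d^*)\oplus D_A^+$, with small weights. The first summand does not depend on $\gamma_0$. The index of the second on real spinors equals its complex index, which is given by (C). On the other hand, $E$ is $\frac14\int F_{A^t}\wedge F_{A^t}$ plus terms determined by the limits. Finally, neither $E$ nor the index changes when the data are deformed on a compact set.
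\end{proof}

By Lemmas~\ref{lem:gauge} and~\ref{lem:linear}(b), the moduli space of solutions is covered by the zero sets of $\F$ near $0\in L^2_k$. Countably many references, constant on the ends, suffice. Moreover, $o(1)$-closeness to a solution implies convergence in these charts.

A solution is \emph{regular} if its operator $\Q$ is onto, and its \emph{index} is that of $\Q$. At a solution, $D(\mathfrak F+\p)\circ\dd=0$, and the gauge-fixing operator composed with $\dd$ is invertible. Hence
\[\ker\Q\cong\ker D(\mathfrak F+\p)/\operatorname{im}\dd,\qquad \operatorname{coker}\Q\cong\operatorname{coker}D(\mathfrak F+\p).\]
The same holds for the gauge-fixing operator $\dd^*$ of~\cite{Li26}, so regularity and index have the same meaning as there. By elliptic regularity the cokernel can be computed in $L^2$.

\subsection{Transversality}\label{sec:trans}
A tame perturbation is \emph{admissible} if its critical points are nondegenerate, all trajectories are regular, and reducible critical points occur only when $c_1$ is torsion.

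\begin{prop}\label{prop:admissible}
Admissible perturbations exist for every metric on $Y$.
\end{prop}
\begin{proof}
Taking sums over components, one may assume that $Y$ is connected. Treat each structure separately, keeping $m$ below a fixed small constant. A reducible critical point has $\|F_{B^t}\|\le Cm$, so this forces $c_1$ to be torsion.

For each $n$ and each rational ball in the image of $P_n$, choose a $C^1$-dense sequence of functions $h$ supported in that ball. Lemma~\ref{lem:tame} turns the resulting cylinder functions into a Banach space of tame perturbations. Their differentials detect every nonzero tangent vector to $V$. Apply Sard--Smale to the gradient of $\Lf|_V$, which is a Fredholm map. This gives a small $f_0$ with nondegenerate critical points.

Now perturb $f_0$ using only the balls whose closures miss the projections of the critical points. For small such perturbations, the critical points and their Hessians do not change, by Lemma~\ref{lem:local} and the inverse function theorem. Constant trajectories are regular. By Sard--Smale, it remains to show the following: if $\gamma$ is a nonconstant trajectory and $w\ne0$ lies in its cokernel, then $\int df(w)\,dt\ne0$ for one of these cylinder functions $f$.

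In temporal gauge,
\[\dot w=Hw,\qquad \dd^*w=0,\qquad \ddot\gamma=-H\dot\gamma,\qquad \dd^*\dot\gamma=0.\]
So $\langle w,\dot\gamma\rangle$ is constant. It is also integrable, hence zero. By (T2), result (B) applies with $L_0=*d\oplus D_{B_0}$, so neither $w$ nor $\dot\gamma$ ever vanishes. They are therefore linearly independent in the tangent space of $V/\Gamma$. The path $\gamma$ is injective in $V/\Gamma$. Otherwise (B), applied to a difference of two solutions, would make it periodic, and a periodic path with a limit is constant.

Let $x(t)$ be a lift of this path to $V$, and regard $w$ as a vector field along it. Let $\Lambda\subset V$ consist of the $\Gamma$-translates of $x(\mathbf R)$ and the critical points. It is the preimage of a compact subset of $V/\Gamma$, so each $P_n$ is proper on $\Lambda$. For large $n$, the vectors $P\dot x(0)$ and $Pw(0)$ are independent, and $P$ embeds a short arc about $x(0)$. By compactness, after increasing $n$, no other point of $\Lambda$ has the same projection as $x(0)$. Hence a small ball around $Px(0)$ has its preimage in $\Lambda$ contained in the arc.

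Choose $h$ supported in this ball, vanishing on the projected arc, with $dh(Pw)\ge0$ along the arc and $dh(Pw(0))>0$. Then $\int df(w)\,dt>0$. The same holds for a $C^1$ approximation to $h$ from the chosen sequence.
\end{proof}

Assume from now on that the perturbations on $3$-manifolds are admissible. Data on a cobordism are \emph{regular} if all solutions of index at most $0$ are regular. A path of data is \emph{regular} if its endpoints are, and if at all solutions of index at most $0$ the linearization, including the path parameter, is onto.

\begin{prop}\label{prop:generic}
After adding a core term to given data, all solutions are regular. Any two regular sets of data are joined by a regular path.
\end{prop}
\begin{proof}
Let $K$ be a core. Use countably many core terms on $K$, over all structures, with $\chi$ ranging over arbitrarily small bumps and $\eta$ over a dense set. At any configuration their values span a dense subspace of $L^2(K)$. So an element of the cokernel that is orthogonal to all of them vanishes on $K$. On the ends it solves the adjoint equation, so it vanishes by (B). Apply Sard--Smale.

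To join two sets of data, first deform each $\p$ linearly to the same cut-off of $\hat\q_\pm$, supported far out on the ends. Then interpolate the metrics. To make this path regular, apply the preceding argument with core terms multiplied by $s(1-s)$, where $s\in[0,1]$ is the parameter.
\end{proof}

\subsection{Compactness of trajectory spaces}
\begin{prop}\label{prop:chain}
Let $\gamma_n$ be solutions with index bounded below. The data may vary in a compact family, or a neck may be stretched to infinity. Then a subsequence is $o(1)$-close to the splice, at distances tending to infinity, of a fixed finite chain of solutions. The chain has one member for each core, and its other members are nonconstant trajectories. The index of $\gamma_n$ is the sum of their indices.
\end{prop}
\begin{proof}
There are finitely many critical points, so Lemma~\ref{lem:linear}(d) bounds the total energy. The energy is bounded below on cores and nonnegative on cylinders. Hence it is bounded on each piece, and Lemma~\ref{lem:local} applies to the cores and to all translates.

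A solution of zero energy on a cylinder is constant. So on a half-cylinder of finite energy, all divergent sequences of translates subconverge to constants. As the critical set is finite, such a solution converges to a single critical point. Also, by Lemma~\ref{lem:linear}(d), the energies of trajectories lie in a discrete set. Nonconstant ones therefore have energy at least some $\hbar>0$.

Pass to limits on the cores. Then, for as long as possible, choose a subsequence and times $t_n$, diverging from the cores and from the earlier choices, such that the translates converge to a nonconstant trajectory. Each step uses energy $\hbar$, so the process stops. At that stage, any sequence of pieces diverging from the cores and the chosen times subconverges to a constant. So each gap is uniformly near the critical set, and by connectedness it is near one critical point. This is the asserted closeness. The last statement follows from Lemmas~\ref{lem:gauge} and~\ref{lem:linear}(c).
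\end{proof}

\subsection{Gluing trajectories}
Call a solution \emph{rigid} in the following three cases.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item It has index $0$, for regular data on a cobordism.
\item It has index $-1$ and lies over a regular path of data. Include the path parameter among the unknowns.
\item It is a trajectory of index $1$. Choose its time origin where $\grad\Lf\neq0$, and add the equation that fixes the value of $\Lf$ at that time.
\end{enumerate}
In each case the augmented linearization is invertible, so rigid solutions are isolated.

By regularity, a nonconstant trajectory has index at least $1$. A solution on a cobordism has index at least $0$, or at least $-1$ over a path. So a sequence of rigid solutions cannot break. By Proposition~\ref{prop:chain}, there are finitely many of each kind, with trajectories counted up to translation.

\begin{prop}\label{prop:glue}
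Let $\gamma^1$ and $\gamma^2$ be rigid, with the first ending where the second begins. There is an $\epsilon>0$ such that, for all large $T$, the augmented equation with reference $\gamma_T$ has exactly one solution $v_T$ with $|v_T|_k\le\epsilon$. Its augmented linearization is invertible, it depends continuously on $T$, and $\|v_T\|_k\to0$.
\end{prop}
\begin{proof}
The error $\F_T(0)$ comes from cutting off two tails, so it tends to $0$ in $L^2_{k-1}$. By Lemma~\ref{lem:linear}(c) and~\eqref{eq:nonlinear}, the map
\[v\mapsto v-\Q_T^{-1}\F_T(v)\]
halves $L^2_k$ distances on the set $\{v\in L^2_k:|v|_k\le\epsilon\}$, for an $\epsilon$ independent of $T$. For large $T$ it preserves the $L^2_k$ ball of radius $2\|\Q_T^{-1}\F_T(0)\|_k$. It therefore has exactly one fixed point in that set, continuous in $T$. By Lemma~\ref{lem:linear}(b), every solution with $|v|_k\le\epsilon$ belongs to $L^2_k$. Invertibility of the linearization at $v_T$ follows from~\eqref{eq:nonlinear}.
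\end{proof}

\begin{cor}\label{cor:ends}
Fix the limiting critical points, and let $N$ be one of the following $1$-manifolds:
\begin{enumerate}[label={\rm(\arabic*)}]
\item the trajectories of index $2$, modulo translation;
\item the solutions of index $1$ on a cobordism on which all solutions are regular;
\item the solutions of index $0$ over a regular path of data.
\end{enumerate}
Consider the chains of two rigid solutions, with these limits, into which a sequence in $N$ is allowed to break by the index count. Their number is congruent to $\#\partial N$ modulo two.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:chain} and the lower bounds on indices, a sequence in $N$ subconverges either in $N$ or to such a chain. For each chain, $T\mapsto\gamma_T+v_T$ is a continuous ray in $N$ converging to it.

This ray is injective. Indeed, the added equation for a trajectory member prescribes the energy between its origin and the adjacent end of $X$. This energy is monotone in time, and strictly so near the origin. So it determines the position of the origin, and hence $T$.

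Conversely, suppose a sequence converges to the chain. Move its origins by $o(1)$ so that these energy conditions hold. Lemma~\ref{lem:gauge} and the uniqueness in Proposition~\ref{prop:glue} then place the sequence on the ray, from some point on.

Rays of distinct chains are eventually disjoint, since their limits differ. Removing the open rays $T>T_0$, for large $T_0$, therefore leaves a compact $1$-manifold. Its boundary consists of $\partial N$ and one point for each chain.
\end{proof}

\section{Floer homology and functoriality}\label{sec:functor}
Fix a metric and an admissible perturbation on $Y$. Let $\widetilde C$ be the $\mathbf F$-vector space with basis the critical points, over all structures. It is finite-dimensional. Let $\partial$ count the trajectories of index $1$ modulo translation. This is the complex of~\cite[\S6]{Li26}. Corollary~\ref{cor:ends}(1) gives $\partial^2=0$, and $\thmr_*(Y)$ is its homology.

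For regular data on $W\colon Y_-\to Y_+$, let $m_W\colon\widetilde C(Y_-)\to\widetilde C(Y_+)$ count the solutions of index $0$, over all structures on $W$. This is a finite count.

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
\emph{Well-definedness.} Choose data for which all solutions are regular. Corollary~\ref{cor:ends}(2) gives $\partial m_W=m_W\partial$. Join these data to any other regular data by a regular path, and let $\kappa$ count the solutions of index $-1$ over it. Corollary~\ref{cor:ends}(3) gives
\[m_W+m'_W=\partial\kappa+\kappa\partial.\]
So all regular data give chain maps, and they induce the same map $\thmr_*(W)$.

\emph{Identity.} Give $[0,1]\times Y$ the translation-invariant data, which are regular. A nonconstant trajectory has positive index, so the solutions of index $0$ are the constants. Hence $m_W$ is the identity.

\emph{Composition.} Choose regular data on $W_1\colon Y_0\to Y_1$ and $W_2\colon Y_1\to Y_2$. Join them by a neck of length $T$ to obtain data on $W=W_2\circ W_1$. By Proposition~\ref{prop:chain}, for large $T$ there are no solutions of negative index. Likewise, every solution of index $0$ is close to the splice of a rigid solution on $W_1$ and a rigid solution on $W_2$. By Lemma~\ref{lem:gauge} and Proposition~\ref{prop:glue}, each matching pair gives exactly one solution, and it is regular. There is no gluing parameter, since critical points have no automorphisms. So these data are regular, and $m_W=m_{W_2}m_{W_1}$.

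Finally, by Proposition~\ref{prop:admissible} every object has admissible choices. The product cobordism gives maps between the groups defined by different choices. By the last two steps, these maps form a transitive system of isomorphisms, compatible with all cobordism maps. The functor therefore descends to $\textsc{rcob}_*$.
\end{proof}

\section{Relative mod two gradings}\label{sec:grading}
The relative grading between two critical points in the same structure is the index along a path joining them. Homotopy classes of paths differ by elements $u\in\G$. By (C), as in Lemma~\ref{lem:linear}(d), changing the path by $u$ changes the index by
\[n(u)=\pm\tfrac12\big\langle[u]\cup c_1(S),[Y]\big\rangle.\]
Since $\partial$ counts trajectories of index $1$, it suffices to show that $n(u)$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:grading}]
The map $u$ is locally constant on $C$, and each component of $C$ is marked, so $u|_C=1$. Thus $\tau$ acts freely near $u^{-1}(-1)$. After multiplying $u$ by a small $e^\xi$, the set $Z=u^{-1}(-1)$ is a smooth invariant surface in $Y\setminus C$, dual to $[u]$. Its unit normal satisfies $\tau_*\nu=-\nu$, so $R$ preserves the two eigenbundles $S_\pm$ of $i\rho(\nu)$. By Riemann--Roch, the Dirac operator $D\colon C^\infty(S_+)\to C^\infty(S_-)$ of $Z$ has complex index $\pm n(u)$.

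The oriented Seifert surface is dual to a map $(Y\setminus C)/\tau\to S^1$. By hypothesis, the cover is the one on which this map has a square root. That square root is a map $\varphi\colon Y\setminus C\to S^1$ with $\varphi\circ\tau=-\varphi$. Put $J=\varphi R$. Then $J$ is anti-linear, $J^2=-1$, and $JDJ^{-1}$ has the same symbol as $D$.

The operator $\frac12(D+JDJ^{-1})$ therefore has the same index as $D$ and commutes with $J$. Its kernel and cokernel are quaternionic vector spaces, so $n(u)$ is even.
\end{proof}

\begin{thebibliography}{KMT}
\bibitem[AN]{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.
\bibitem[APS]{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.
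\bibitem[Don]{Don} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.
\bibitem[Flo]{Floer} A. Floer, \emph{An instanton-invariant for $3$-manifolds}, Comm. Math. Phys. \textbf{118} (1988), 215--240.
\bibitem[Fr{\o}]{Fro} K. Fr{\o}yshov, \emph{Monopoles over $4$-manifolds containing long necks, I and II}, arXiv:math/0310047 and arXiv:math/0503197.
\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.
\bibitem[KMT]{KMT} H. Konno, J. Miyazawa and M. Taniguchi, \emph{Involutions, links, and Floer cohomologies}, J. Topol. \textbf{17} (2024).
\bibitem[Li22]{Li22} J. Li, \emph{Monopole Floer homology and real structures}, arXiv:2211.10768.
\bibitem[Li26]{Li26} J. Li, \emph{Multi-framed real monopole Floer theory}, arXiv:2606.28596.
\bibitem[LM]{LM} J. Li and C. Manolescu, \emph{Absolute mod-two gradings on framed real monopole Floer homology}, arXiv:2611.10927.
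\bibitem[Man]{Man} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932.
\bibitem[TW]{TW} G. Tian and S. Wang, \emph{Orientability and real Seiberg--Witten invariants}, Internat. J. Math. \textbf{20} (2009), 573--604.
\bibitem[Xia]{Xiao} Y. Xiao, \emph{The equivalence between two real Seiberg--Witten Floer homologies}, arXiv:2510.03709.
\end{thebibliography}
\end{document}
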